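\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\Bb}{\overline B}
\newcommand{\U}{\mathcal U}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Hp}{H^p_\beta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Boundary interpolation sets determine\\ the unit ball of $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the unit circle, the interpolation sets for Hardy-Sobolev spaces are the
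porous sets, and every quasisymmetric map preserves them. We show that in the
ball of $\C^n$, $n\ge2$, these sets are completely rigid: if $n/p<\beta<1/2$,
a bijection of the sphere that preserves the interpolation sets for $\Hp$ is
the boundary map of a holomorphic or antiholomorphic automorphism. For the
ball algebra the same holds among quasisymmetric maps and among $C^1$
diffeomorphisms. So neither class has a description that is invariant under
bi-Lipschitz or contact maps. The proof uses an explicit analytic disc with
fractal boundary. A variant of this disc gives a bounded holomorphic function
that has no radial limits on a set which is not totally null. We show that
this cannot happen on a set of $\sigma$-finite nonisotropic length, and that
this size is sharp.
\end{abstract}

\section{Introduction}

We consider the closed subsets of the unit sphere of $\C^n$ on which the values
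of holomorphic functions can be prescribed freely, and we ask whether they can
be recognized from their geometry.

For $n=1$ they can. The interpolation sets for the disc algebra are the closed
sets of zero length (Carleson, Rudin). Those for $A^\infty$ are given by an
integral condition on the distance to the set \cite{ATW}. Those for the
H\"older and Hardy-Sobolev spaces are the porous sets, by theorems of Dyn'kin
and Bruna \cite{Dyn80,Bru,Dyn84}; see \cite{Noell} for a survey. These
conditions are invariant under bi-Lipschitz maps of the circle, and porosity is
invariant under all quasisymmetric maps.

\smallskip

For $n>1$ the known results suggest that what counts is the size of the set
transverse to the complex tangent spaces. For the ball algebra, compact subsets
of complex-tangential manifolds are interpolation sets \cite{Nagel}, and so are
compact sets of zero nonisotropic length \cite{DO}. In the other direction, an
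interpolation set meets every transverse curve in zero length (\cite{NR},
\cite[\S11.2]{Rudin}). For smooth functions, Bruna and Ortega \cite{BO} treated
subsets of curves and manifolds, and Chaumat and Chollet \cite{CC} treated sets
of dimension less than one. Gudayol \cite{Gud} carried porosity over to the
sphere. He proved that a porous set is an interpolation set for the
Hardy-Sobolev spaces provided that some holomorphic function behaves like the
distance to it. This last hypothesis is analytic, as is the classical
description of the interpolation sets for the ball algebra by representing
measures. One would like to replace both by conditions on the position of the
set with respect to the nonisotropic distance and the complex tangent spaces.

We prove that this is impossible, because the interpolation sets carry the whole
complex structure of the ball. A bijection of the sphere that preserves the
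interpolation sets for $\Hp$, $n/p<\beta<1/2$, comes from a holomorphic or
antiholomorphic automorphism (theorem \ref{main}). No continuity is assumed.
There are two steps. A topological argument shows that the bijection is
quasisymmetric. Then we show that every quasisymmetric map, other than the
automorphisms, sends a subset of positive harmonic measure of the boundary of
some analytic disc to a set with a holomorphic distance function (theorem
\ref{qs}). The second step applies at once to the ball algebra and to spaces of
higher smoothness.

\smallskip

The same discs settle a question on Fatou's theorem. A bounded holomorphic
function has radial limits almost everywhere on each transverse curve
\cite{NR}, and its dilates converge weak-$*$ with respect to every representing
measure \cite[\S11.3]{Rudin}. The question left by these results is whether the
radial limits exist almost everywhere for every representing measure, that is,
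outside a totally null set. For the Drury-Arveson space the corresponding
statement is true \cite{CH}. For $H^\infty$ we know of no earlier answer. We
show that it is negative, and we find the exact size of the sets on which it is
positive (theorems \ref{nolimit} and \ref{fatou}).

Several ideas are borrowed. Passing from a quasi-isometry to a quasisymmetric
map and then to an automorphism is Mostow's scheme \cite{Mostow}, and we produce
the quasi-isometry by barycentres, as in \cite{DE,BCG}. The recursion defining
our discs is a weighted form of the Rudin-Shapiro recursion \cite{Rud59}. Adding
small orthogonal terms of high frequency is the usual way to build proper
holomorphic maps \cite{Low}. Sums of kernels over nets were used to build
distance functions in \cite{CC}.

\section{Definitions and statement of results}

\subsection*{The nonisotropic distance}
From now on $n\ge2$, $B$ is the unit ball of $\C^n$, $S$ is its boundary, and
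$\sigma$ is the normalized surface measure. Put $d(z,w)=|1-\ip zw|$ and
$Q(x,r)=\{y\in S: d(x,y)<r\}$. On $\Bb$ the function $\sqrt d$ satisfies the
triangle inequality, and $|z-w|^2\le 2d(z,w)$. For $R\ge1$, a $\delta$-separated
subset of $Q(x,R\delta)$ has at most $CR^n$ points \cite[\S5.1]{Rudin}. The
\emph{upper dimension} $\Upsilon(E)$ is the infimum of the exponents that can
replace $n$ in this bound for subsets of $E$.

Let $\ph_a$ be the standard involution of $B$ that exchanges $0$ and $a$. Then
\begin{equation}\label{auto}
d(\ph_a(z),\ph_a(w))=\frac{(1-|a|^2)\,d(z,w)}{d(z,a)\,d(w,a)},
\end{equation}
and if $a\to x\in S$ then $\ph_a\to x$ locally uniformly on $\Bb\setminus\{x\}$.
A \emph{M\"obius map} is the restriction to $S$ of a holomorphic or
antiholomorphic automorphism of $B$.

\subsection*{Interpolation sets}
Let $A(B)$ be the ball algebra. A \emph{representing measure} is a probability
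measure $\nu$ on $S$ with $\int f\,d\nu=f(0)$ for all $f\in A(B)$. A set is
\emph{totally null} if it is null for all such measures. A compact set
$E\subset S$ is an interpolation set for $A(B)$ if $A(B)|_E=C(E)$. This holds if
and only if $E$ is totally null, and if and only if $E$ is the zero set in $\Bb$
of a function of $A(B)$ \cite[theorem 10.1.2]{Rudin}. By Stout's theorem
\cite{Stout}, the topological dimension of such a set satisfies
\begin{equation}\label{stout}
\dim E\le n-1 .
\end{equation}
Since $n-1\le\dim S-2$, it follows that $S\setminus E$ is connected
\cite[chapter IV]{HW}.

The Hardy-Sobolev space $\Hp$ consists of the holomorphic functions $\sum f_k$
(homogeneous expansion) for which $\sum(k+1)^\beta f_k\in H^p(B)$. If
$n/p<\beta<1/2$, then $\Hp\subset A(B)$, and the standard embedding into the
H\"older spaces gives
\begin{equation}\label{holder}
|f(z)-f(y)|\le C\|f\|_{\Hp}\,d(z,y)^{\beta-n/p},\qquad z\in\Bb,\ y\in S .
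\end{equation}
In this range the jets of \cite{Gud} are just functions, and the definition
there takes the following form.

\begin{definition}
Let $n/p<\beta<1/2$. A compact set $E\subset S$ is an interpolation set for $\Hp$
if, for some doubling probability measure $\mu$ with support $E$, every $g$ with
\begin{equation}\label{besov}
\|g\|^p=\int|g|^p\,d\mu+\iint_{x\ne y}\frac{|g(x)-g(y)|^p}{d(x,y)^{\beta p-n}}\,
\frac{d\mu(x)\,d\mu(y)}{\mu(Q(x,d(x,y)))^2}<\infty
\end{equation}
agrees $\mu$-almost everywhere with a function of $\Hp$.
\end{definition}

\begin{definition}
A holomorphic distance function for a compact set $E\subset S$ is a function $h$,
holomorphic in $B$ and smooth on $\Bb\setminus E$, such that
$|h(z)|\approx d(z,E)$ and
$$
|X_1\cdots X_m h(z)|\le C\,d(z,E)^{1-\omega}
$$
for all smooth vector fields $X_1,\dots,X_m$ on $\Bb$. Here $\omega$ is the sum of
their weights, a complex-tangential field having weight $1/2$ and any other
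field weight $1$.
\end{definition}

A set with such a function is a zero set for $A(B)$, so it is an interpolation set
for $A(B)$. We will also use the following known results.

\begin{theorem}[Chaumat-Chollet, Gudayol]\label{known}
Let $E\subset S$ be compact.
\begin{enumerate}
\item[\bf(a)] If $\Upsilon(E)<1$, then $E$ has a holomorphic distance function
{\rm(\cite{CC}; see \cite[\S2]{Gud})}.
\item[\bf(b)] If $\Upsilon(E)<n$ and $E$ has a holomorphic distance function, then
$E$ is an interpolation set for $\Hp$ whenever $n/p<\beta<1/2$ {\rm\cite{Gud}}.
\end{enumerate}
\end{theorem}

\subsection*{The rigidity theorems}
Our main result is the following.

\begin{theorem}\label{main}
Let $n\ge2$ and $n/p<\beta<1/2$. A bijection $\Phi:S\to S$ maps the family of
interpolation sets for $\Hp$ onto itself if and only if $\Phi$ is a M\"obius map.
\end{theorem}

A homeomorphism $\Phi$ of $S$ is \emph{quasisymmetric} if there is a homeomorphism
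$\eta$ of $[0,\infty)$ such that $d(x,y)\le t\,d(x,z)$ implies
$d(\Phi x,\Phi y)\le\eta(t)\,d(\Phi x,\Phi z)$. Homeomorphisms that are
bi-Lipschitz for $d$ are quasisymmetric. Among them are the $C^1$ contact
diffeomorphisms, that is, those preserving the complex tangent spaces.

By an \emph{analytic disc} we mean a continuous map $\widehat\gamma:\overline\D\to\Bb$
which is holomorphic in $\D$, vanishes at $0$ and maps $\T$ injectively into $S$.
The image of normalized arc length under $\widehat\gamma$ is a representing measure.

\begin{theorem}\label{qs}
Let $\Phi$ be a quasisymmetric homeomorphism of $S$ that is not a M\"obius map, and
let $\eps>0$. Then there are an analytic disc $\widehat\gamma$ and a compact set
$T\subset\T$ of positive length such that, for $F=\widehat\gamma(T)$,
\begin{enumerate}
\item[\bf(a)] $\Upsilon(F)=\Upsilon(\Phi(F))<1+\eps$;
\item[\bf(b)] $\Phi(F)$ has a holomorphic distance function.
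\end{enumerate}
In particular $\Phi(F)$ is totally null and $F$ is not.
\end{theorem}

\begin{corollary}\label{ballalg}
Let $\Phi$ be a quasisymmetric homeomorphism or a $C^1$ diffeomorphism of $S$. Then
$\Phi$ maps the family of interpolation sets for $A(B)$ onto itself if and only if
it is a M\"obius map.
\end{corollary}

\noindent{\bf Remarks:} For $t>0$ let $A_t(x+iy)=tx+iy/t$, with $x,y\in\R^n$, and let
$\Phi_t(z)=A_tz/|A_tz|$. Since $A_t$ preserves $\Im\ip zw$, the map $\Phi_t$ is a
real-analytic contact diffeomorphism, and its bi-Lipschitz constant for $d$ tends
to $1$ as $t\to1$. It is odd, and an odd M\"obius map is an isometry, so $\Phi_t$ is
not a M\"obius map when $t\ne1$. Hence \emph{no condition that is invariant under one
of these maps can characterize the interpolation sets}. This excludes all
conditions built from porosity, dimensions, null sets of Hausdorff measures, and
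complex-tangential or transverse curves and manifolds. By part (a) of theorem
\ref{qs}, the failure begins as soon as the dimension exceeds the bound $1$ of
Chaumat and Chollet.

The proof allows us to take for $T$ a union of two disjoint compact sets of positive
length. By the uniqueness theorem in the disc, the function equal to $0$ on one part
of $F$ and to $1$ on the other has no extension in $A(B)$. So $F$ is not an
interpolation set for any $\Hp$ with $\beta>n/p$, whatever the order of the jets,
while $\Phi(F)$ is one for all the indices admitted in \cite{Gud}.

Theorem \ref{main} also holds for the family of sets that have a holomorphic
distance function. The proof is the same and does not need theorem \ref{known}(b).
We do not know whether the regularity assumption can be dropped in corollary
\ref{ballalg}, nor whether theorem \ref{main} holds for the remaining indices.

\subsection*{Radial limits}
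For an increasing function $\rho$, let $\mathcal H^\rho$ be the Hausdorff measure with
gauge $\rho$ computed with $d$. We write $\mathcal H^1$ when $\rho(t)=t$.

\begin{theorem}\label{nolimit}
Let $\rho(t)=o(t)$ as $t\to0$. There are an analytic disc whose boundary $K$ satisfies
$\mathcal H^\rho(K)=0$, a function $f\in H^\infty(B)$, and sequences $r_k,r_k'\to1$ such
that
$$
|f(r_kx)|\ge1,\qquad |f(r_k'x)|\le\tfrac12\qquad\text{for all }x\in K\text{ and all }k .
$$
\end{theorem}

Thus the set where $f$ has no radial limit is not totally null, and for some
representing measure the dilates of $f$ do not even converge in measure. By the
Nagel-Rudin theorem, $K$ meets every transverse $C^1$ curve in zero length, although it
is not an interpolation set. The size of $K$ cannot be reduced:

\begin{theorem}\label{fatou}
Let $E\subset S$ be a Borel set of $\sigma$-finite $\mathcal H^1$ measure, and let
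$f\in H^\infty(B)$. Then the points of $E$ where $f$ has no radial limit form a totally
null set.
\end{theorem}

\subsection*{Quasisymmetric maps}
For $x\in S$ and $\delta>0$ define the affine map
$$
D_{x,\delta}(\zeta)=\Bigl(\frac{\zeta-\ip\zeta x x}{\sqrt\delta},\
\frac{1-\ip\zeta x}{\delta}\Bigr)\in x^\perp\times\C .
$$
It takes $\Bb$ into $\U=\{(Z,W)\in\C^n\times\C: 2\Re W\ge|Z|^2\}$. We need three known facts.

\begin{enumerate}
\item[\bf(Q1)] A quasi-isometry $G$ of $B$ with the Bergman metric has a limit at each point
of $S$, and these limits form a quasisymmetric homeomorphism of $S$ \cite{Mostow,BS}.

\item[\bf(Q2)] (Pansu \cite{Pansu}.) Let $\Phi$ be quasisymmetric. For almost every $x$ there
are a real-linear isomorphism $L_x:x^\perp\to\Phi(x)^\perp$ and a real number
$\kappa_x\ne0$, measurable in $x$, with $\Im\ip{L_xZ}{L_xZ'}=\kappa_x\Im\ip Z{Z'}$, such that
the map $\Lambda_x(Z,W)=(L_xZ,\frac12|L_xZ|^2+i\kappa_x\Im W)$ satisfies
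\begin{equation}\label{pansu}
\lim_{\delta\to0}\ \sup_{\zeta\in Q(x,\delta)}
\bigl|D_{\Phi(x),\delta}(\Phi(\zeta))-\Lambda_x(D_{x,\delta}(\zeta))\bigr|=0 .
\end{equation}

\item[\bf(Q3)] (Liouville's theorem \cite{KR,Pansu,Cap,CaCo}.) If $\Phi$ is quasisymmetric and,
at almost every $x$, the map $L_x$ is complex linear or conjugate linear, then $\Phi$ is a
M\"obius map.
\end{enumerate}

Formula (\ref{pansu}) is Pansu differentiability in the Cayley coordinates centred at $x$ and
$\Phi(x)$. Those at $x$ differ from $D_{x,1}$ by the factor $2/(1+\ip\zeta x)$, which tends to
$1$. The hypothesis of (Q3) says that the differential is a similarity.

\section{Technical lemmas}

We will often use two elementary estimates. The first is
\begin{equation}\label{inner}
|\ip{z'-z}{y}|\le|\ip{z'-z}{z}|+|z'-z|\,|y-z| .
\end{equation}
For the second, let $\{y_j\}\subset E$ be $\delta$-separated and put
$W_j(z)=(1-\ip z{y_j})/\delta$. Summing over dyadic shells we get, for $s>n$,
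\begin{equation}\label{count}
\sum_j|1+W_j(z)|^{-s-1}\le\frac{C\delta}{\delta+d(z,E)},\qquad z\in\Bb .
\end{equation}
We fix $M=n+2$ and a Lipschitz function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to
$0$ on $[2,\infty)$.

\subsection*{Approximation on helices}
Let $A(\U)$ be the algebra of continuous functions on $\U\cup\{\infty\}$ that are holomorphic in
the interior. The Cayley transform identifies it with a ball algebra. Hence the set $\mathcal R$
of polynomials in $Z/(1+W)$ and $1/(1+W)$ is dense in $A(\U)$.

Call a pair of vectors $\va,\vb\in\C^n$ \emph{admissible} if $\va\ne0$, $\vb\ne0$ and
$\kappa=|\va|^2-|\vb|^2\ne0$. Put $Z(\theta)=e^{i\theta}\va+e^{-i\theta}\vb$ and
$$
H_{\va,\vb}=\Bigl\{\bigl(Z(\theta)-Z(0),\ \tfrac12|Z(\theta)-Z(0)|^2-i\kappa(\theta+\sin\theta)\bigr):
\theta\in\R\Bigr\}.
$$
For $\vb=0$ this helix bounds a complex curve in $\U$. The next lemma shows that any distortion
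destroys that curve.

\begin{lemma}\label{helix}
If $(\va,\vb)$ is admissible, then $\mathcal R$ is dense in $C(H_{\va,\vb}\cup\{\infty\})$.
\end{lemma}

\begin{proof}
We have $\Im\ip{Z(\theta)}{Z(0)}=\kappa\sin\theta$. So the automorphism
$$
(Z,W)\mapsto\bigl(Z+Z(0),\ W+\ip Z{Z(0)}+\tfrac12|Z(0)|^2\bigr)
$$
of $\U$ takes $H_{\va,\vb}$ onto $H=\{(Z(\theta),\frac12|Z(\theta)|^2-i\kappa\theta)\}$. It is
enough to show that $A(\U)$ is dense in $C(H\cup\{\infty\})$. Exchanging $\va$ and $\vb$ and
changing the sign of $\theta$ if necessary, we may assume $\kappa>0$.

Let $u=e^{-W/\kappa}$ and $Y=\ip Z\vb/|\vb|^2$. On $H$, with $\lambda=e^{i\theta}$ and
$c=\ip\va\vb/|\vb|^2$,
$$
Y=c\lambda+\lambda^{-1},\qquad
u=u(\lambda)=\lambda\exp\Bigl(-\frac{|\va|^2+|\vb|^2+\ip\va\vb\lambda^2+\ip\vb\va\lambda^{-2}}{2\kappa}\Bigr).
$$
The exponent is real on $\T$, so $u$ maps $\T$ homeomorphically onto a positively oriented Jordan
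curve. We claim that $Y$, as a function on this curve, has no continuous extension that is
holomorphic inside. Suppose it has one.

If $|c|<1$, then $Y$ has winding number $-1$, which is impossible. If $|c|=1$, then $Y$ is
nonconstant with boundary values in a line, which is also impossible. If $|c|>1$, then $Y$ maps
the curve homeomorphically onto an ellipse, and the extension is a conformal map onto its
interior. Its inverse $V$ satisfies $V(c\lambda+\lambda^{-1})=u(\lambda)$ on $\T$. The map
$c\lambda+\lambda^{-1}$ takes the annulus $1/|c|<|\lambda|<1$ inside the ellipse, so the identity
holds on this annulus. Therefore $u(\lambda)=u(1/(c\lambda))$ on the circle
$|\lambda|=|c|^{-1/2}$. The two sides have winding numbers $1$ and $-1$. This proves the claim.

By Walsh's theorem, the polynomials in $u$ are dense in the algebra of functions that do extend.
By Wermer's theorem \cite{Wermer}, that algebra is a maximal closed subalgebra of the continuous
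functions on the curve. Hence the polynomials in $u$ and $Y$ are dense in the continuous
$2\pi$-periodic functions of $\theta$.

Let now $\nu$ be a measure on $H\cup\{\infty\}$ that annihilates $A(\U)$. For $t>0$ and any
polynomial $P$, the function $P(u,Y)e^{-tW}/(1+W)$ belongs to $A(\U)$ and vanishes at $\infty$. So
the finite measure $(1+W)^{-1}\nu$ on $H\simeq\R$ annihilates $g(\theta)e^{it\kappa\theta}$ for every
continuous periodic $g$ and every $t>0$. Its Fourier transform therefore vanishes. Thus $\nu=0$ on
$H$, and $\nu(\{\infty\})=0$ because $1\in A(\U)$. The Hahn-Banach theorem finishes the proof.
\end{proof}

\subsection*{Construction of distance functions}

\begin{proposition}\label{dist}
Let $\mathcal P$ be a compact set of admissible pairs. There are $R\ge1$ and $\eps>0$, depending
only on $\mathcal P$, with the following property. Let $E\subset S$ be compact and let
$\delta_k=\delta_0q^k$, with $0<q<1$. Suppose that for every $k\ge0$ and $y\in E$ there is
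$(\va,\vb)\in\mathcal P$ such that $D_{y,\delta_k}(y')$ is within $\eps$ of $H_{\va,\vb}$ whenever
$y'\in E$ and $d(y',y)\le R\delta_k$. Then $E$ has a holomorphic distance function.
\end{proposition}

\begin{proof}
There is $C_0=C_0(n)$ such that, for any maximal $\delta$-separated set $\{y_j\}\subset E$,
$$
1\le\sum_j\chi(|W_j|)\le C_0,\qquad \sum_j|1+W_j|^{-M}\le C_0\qquad\text{on }E .
$$
Given $(\va,\vb)\in\mathcal P$, lemma \ref{helix} provides $g\in\mathcal R$ with
\begin{equation}\label{approx}
|g-(1+W)^M\chi(|W|)|<\frac1{2C_0}
\end{equation}
on $H_{\va,\vb}\cup\{\infty\}$. By continuity there are $R'\ge1$ and $\eps'<1$ such that
(\ref{approx}) holds at all points of $\U$ that satisfy $|W|>R'$ or lie within $2\eps'$ of
$H_{\va,\vb}$. For pairs close to $(\va,\vb)$, the part of the helix where $|W|\le R'+1$ lies within
$\eps'$ of $H_{\va,\vb}$. We cover $\mathcal P$ by finitely many such neighbourhoods, and take for $R$
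the largest $R'$ and for $\eps$ the smallest $\eps'$. The hypothesis then says that, for each $k$ and
each $y\in E$, one of finitely many functions $g$ satisfies (\ref{approx}) on all of
$D_{y,\delta_k}(E)$.

Take a maximal $\delta_k$-separated set $\{y_j\}\subset E$, with the corresponding functions $g_j$, and
put
$$
P_k=\frac1{C_0}\sum_j(1+W_j)^{-M}\,g_j\circ D_{y_j,\delta_k}.
$$
By (\ref{approx}),
\begin{equation}\label{onE}
|1-P_k|\le1-\frac1{2C_0}\qquad\text{on }E .
\end{equation}

For $z\in\Bb$ let $\Delta(z,r)=\{\zeta\in\C^n:|\zeta-z|^2<r,\ |\ip{\zeta-z}z|<r\}$. Suppose that
$\zeta\in\Delta(z,(\delta_k+d(z,E))/100)$, and write $\varrho=\delta_k+d(z,y_j)$. By (\ref{inner}),
$|\ip{\zeta-z}{y_j}|\le\varrho/5$. Hence $|1+W_j(\zeta)|\ge\varrho/(2\delta_k)$. Also
$|\zeta-y_j|\le2\sqrt\varrho$, so $g_j\circ D_{y_j,\delta_k}(\zeta)$ is bounded. By (\ref{count}),
\begin{equation}\label{offE}
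|P_k|\le\frac{C\delta_k}{\delta_k+d(z,E)}\qquad\text{on }\ \Delta\bigl(z,(\delta_k+d(z,E))/100\bigr).
\end{equation}

Now define
$$
\Pi_k=\prod_{j\ge k}(1-P_j),\qquad \Psi=\sum_{k\ge0}(1-\Pi_k),\qquad h=\exp(\Psi\log q).
$$
Fix $z\in\Bb\setminus E$ and $y\in E$ with $r=d(z,E)=d(z,y)$. Let $m$ be the first index $\ge0$ with
$\delta_m<r$. We estimate on $\Delta(z,r/100)$, which is contained in $\Delta(y,3r)$.

By (\ref{offE}), $|P_j|\le C$ for all $j$, and $|P_j|\le Cq^{j-m}$ for $j\ge m$. If $\delta_j\ge300r$, then
(\ref{offE}) at the point $y$ and Schwarz's lemma give $|P_j-P_j(y)|\le C\sqrt{r/\delta_j}$. Together with
(\ref{onE}), this shows that $|1-P_j|\le a:=1-1/(4C_0)$ for $j\le m-m_0$, where $m_0$ does not depend on
$z$. Therefore
$$
|1-\Pi_k|\le Cq^{k-m}\quad(k\ge m),\qquad |\Pi_k|\le Ca^{m-k}\quad(k<m).
$$
So the series converges uniformly on $\Delta(z,r/100)$, and $|\Psi-m|\le C$ there. Consequently $h$ is
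holomorphic on this set and $|h|\approx q^m\approx r$. The set has size $\sqrt r$ in the
complex-tangential directions and size $r$ in the normal one, so Cauchy's inequalities give the bounds for
the derivatives of $h$.
\end{proof}

\subsection*{A necessary condition}
We say that a compact set $E\subset S$ satisfies (N) if there is a pluriharmonic function $u$ on $B$ such that
$u-\log d(\cdot,E)$ is bounded. A set with a holomorphic distance function satisfies (N).

\begin{lemma}\label{nec}
Let $n/p<\beta<1/2$. Every interpolation set for $\Hp$ satisfies {\rm(N)}.
\end{lemma}

\begin{proof}
Put $\alpha=\beta-n/p$. For $0<\delta\le1$ take a maximal $\delta$-separated set $\{y_j\}\subset E$, and
define on $E$
$$
g_j=(1+W_j)^M\chi(|W_j|)\Big/\sum_i\chi(|W_i|).
$$
This function vanishes outside $Q(y_j,2\delta)$. By (\ref{inner}), it satisfies $|g_j|\le C$ and
$|g_j(x)-g_j(y)|\le C(d(x,y)/\delta)^{1/2}$.

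We estimate $\|g_j\|$. Since $\mu$ is doubling, the measure in the double integral of (\ref{besov}) gives
bounded mass to the pairs with $t\le d(x,y)<2t$ that have one point in a given ball of radius $t$. The
support of $g_j$ is covered by $C\max(1,(\delta/t)^n)$ such balls. Summing over dyadic $t$,
$$
\|g_j\|^p\le C+C\sum_{t\le\delta}\Bigl(\frac\delta t\Bigr)^{n}\Bigl(\frac t\delta\Bigr)^{p/2}t^{n-\beta p}
+C\sum_{t>\delta}t^{n-\beta p}\le C\delta^{-\alpha p}.
$$
The functions of $\Hp$ with finite norm (\ref{besov}) form a Banach space with the sum of the two norms. By
the open mapping theorem and (\ref{holder}), there are $f_j\in A(B)$ with $f_j=g_j$ on $E$ and
$$
|f_j(z)-f_j(y)|\le C(d(z,y)/\delta)^\alpha,\qquad z\in\Bb,\ y\in E .
$$
In particular $|f_j|\le C|1+W_j|^\alpha$. Let $P_\delta=\sum_j(1+W_j)^{-M}f_j$. Then $P_\delta=1$ on $E$, and
$|P_\delta(z)|\le C\delta/(\delta+d(z,E))$ by (\ref{count}). If $d(z,E)=d(z,y)\le\delta$ with $y\in E$, only
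boundedly many $f_j(y)$ are nonzero, and (\ref{inner}) gives
$$
|P_\delta(z)-1|=|P_\delta(z)-P_\delta(y)|\le C(d(z,E)/\delta)^\alpha .
$$
Hence $u=-\log2\cdot\Re\sum_{k\ge0}P_{2^{-k}}$ differs from $\log d(\cdot,E)$ by a bounded function.
\end{proof}

\begin{lemma}\label{limit}
Let $E$ satisfy {\rm(N)}. Then $E$ is totally null. Moreover, let $a_j\in B$ tend to $a\in S$, and let $\Sigma$ be
a compact set such that every point of $\Sigma\setminus\{a\}$ is the limit of a sequence $x_j\in\ph_{a_j}(E)$. Then
$\Sigma$ is totally null.
\end{lemma}

\begin{proof}
If $v$ is pluriharmonic and bounded above, the set where $v(rx)\to-\infty$ is totally null. This follows from
Fatou's lemma, since $\int v(r\zeta)\,d\nu(\zeta)=v(0)$ for every representing measure $\nu$. It applies to $E$, and
also to single points.

Put $E_j=\ph_{a_j}(E)$ and $u_j(z)=u(\ph_{a_j}(z))-u(a_j)+\log d(z,a_j)$. The function $u_j$ is pluriharmonic and
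$u_j(0)=0$. By (\ref{auto}),
$$
u_j(z)=\log\min_{x\in E_j}\frac{d(z,x)}{d(x,a_j)}+\log\max_{x\in E_j}d(x,a_j)+O(1).
$$
So $u_j\le C$, and $u_j(z)\le C+\log(d(z,x)/d(x,a_j))$ for all $x\in E_j$. By Harnack's principle a subsequence
converges to a pluriharmonic function $v\le C$. It satisfies $v(rx)\to-\infty$ for every $x\in\Sigma\setminus\{a\}$.
\end{proof}

\section{The analytic disc}\label{disc}

We work in $\C^2$, identified with the span of the basis vectors $e_1,e_2$ of $\C^n$. Let
$J(z_1,z_2)=(-\bar z_2,\bar z_1)$. For a unit vector $z$, the vectors $z$ and $Jz$ are orthonormal.

Let $\ell$ be large, let $N_{-1}=1$, and let $N_k\ge\ell N_{k-1}$ be integers. Put
$$
\delta_k=2^k/N_k,\qquad s_k=\sqrt{\delta_k},\qquad c_k=\sqrt{1-\delta_k}.
$$
Then $\delta_0\le1/\ell$ and $\delta_{k+1}\le2\delta_k/\ell$. Define curves in $S$ by
\begin{equation}\label{rec}
\gamma_0(t)=(e^{it},0),\qquad \gamma_{k+1}(t)=c_k\gamma_k(t)+s_ke^{iN_kt}J\gamma_k(t).
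\end{equation}
By induction, $\gamma_k$ is a trigonometric polynomial with frequencies in $[1,N_{k-1}]$. Since
$d(\gamma_{k+1}(t),\gamma_k(t))=1-c_k\le\delta_k$, the curves converge uniformly to a curve $\gamma=\gamma_\infty$, and
\begin{equation}\label{tail}
d(\gamma_m(t),\gamma_k(t))\le4\delta_k,\qquad k\le m\le\infty .
\end{equation}
Thus $\gamma(t)=\widehat\gamma(e^{it})$, where $\widehat\gamma$ is continuous on $\overline\D$, holomorphic in $\D$, and
vanishes at $0$. We write $\gamma_k'=i\tau_k\gamma_k+\omega_kJ\gamma_k$, with $\tau_k$ real.

\begin{lemma}\label{curve}
There is an absolute constant $\ell_0$ such that the following hold for $\ell\ge\ell_0$ and $0\le k<m\le\infty$.
\begin{enumerate}
\item[\bf(a)] $|\tau_k-2^k|\le2^{k-1}$.
\item[\bf(b)] For $|\theta|\le R$, with an error constant depending only on $R$,
$$
D_{\gamma_m(t),\delta_k}\bigl(\gamma_m(t+\theta/N_k)\bigr)=
\bigl(e^{iN_kt}(e^{i\theta}-1)J\gamma_m(t),\ 1-e^{i\theta}-i\theta\bigr)+O_R(\ell^{-1/2}).
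$$
\item[\bf(c)] $d(\gamma_m(t+h),\gamma_m(t))\approx2^k|h|$, with absolute constants, whenever
$1/(12N_k)\le|h|\le1/(12N_{k-1})$. For $k=0$ the upper limit can be replaced by $\pi$. All the $\gamma_m$ are simple
closed curves.
\item[\bf(d)] If $R\ge1$, $\ell\ge\ell_0R$, $|h|\le\pi$ and $d(\gamma(t+h),\gamma(t))\le R\delta_k$, then
$|h|\le CR/N_k$, with $C$ absolute.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(J\gamma_k)'=-i\tau_kJ\gamma_k-\bar\omega_k\gamma_k$. Differentiating (\ref{rec}) and writing $e=e^{iN_kt}$, we
obtain
\begin{align*}
\tau_{k+1}&=(1-2\delta_k)\tau_k+2^k+2c_ks_k\Im(\bar e\,\omega_k),\\
\omega_{k+1}&=c_k^2\omega_k+s_k^2e^2\bar\omega_k+ic_ks_ke\,(N_k-2\tau_k).
\end{align*}
Starting from $\tau_0=1$ and $\omega_0=0$, we claim that
$$
|\omega_k|\le\sqrt{2^{k+1}N_{k-1}},\qquad |\tau_k-2^k|\le6\cdot2^k\ell^{-1/2}.
$$
Indeed, these bounds for $k$ give $|\omega_{k+1}|\le|\omega_k|+\sqrt{2^kN_k}$ and
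$$
|\tau_{k+1}-\tau_k-2^k|\le3\cdot2^k\delta_k+2s_k|\omega_k|\le6\cdot2^k\ell^{-1/2},
$$
which imply the bounds for $k+1$. This proves (a). It also gives $|\gamma_k'|^2\le5\cdot2^kN_{k-1}$.

Let $\alpha(h)=\ip{\gamma_k(t+h)}{\gamma_k(t)}$. Then
$|\alpha'(h)-i\tau_k(t+h)|\le\|\gamma_k'\|_\infty^2|h|$, and so
\begin{equation}\label{taylor}
|1-\alpha(h)+i2^kh|\le2^k|h|\,\bigl(6\ell^{-1/2}+3N_{k-1}|h|\bigr).
\end{equation}

To prove (b), let $h=\theta/N_k$ and $\eta=\ell^{-1/2}$. The bounds just obtained give
$$
|\gamma_k(t+h)-\gamma_k(t)|=s_kO_R(\eta),\qquad 1-\alpha(h)=\delta_k(-i\theta+O_R(\eta)).
$$
From (\ref{rec}) we then get
\begin{align*}
\gamma_{k+1}(t+h)-\gamma_{k+1}(t)&=s_k\bigl(e\,(e^{i\theta}-1)J\gamma_k(t)+O_R(\eta)\bigr),\\
1-\ip{\gamma_{k+1}(t+h)}{\gamma_{k+1}(t)}&=1-c_k^2\alpha-s_k^2e^{i\theta}\bar\alpha+\delta_kO_R(\eta)\\
&=\delta_k\bigl(1-e^{i\theta}-i\theta+O_R(\eta)\bigr).
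\end{align*}
By (\ref{tail}), $d(\gamma_m,\gamma_{k+1})\le8\eta^2\delta_k$ and $|J\gamma_m-J\gamma_k|=O(\eta)$. So, by (\ref{inner}),
both formulas remain true with $\gamma_m$ in place of $\gamma_{k+1}$ and $\gamma_k$. Finally
$\zeta-\ip\zeta xx=\zeta-x+O(d(\zeta,x))$, and (b) follows.

For $|h|\le1/(12N_{k-1})$, formula (\ref{taylor}) gives
\begin{equation}\label{vert}
2^{k-1}|h|\le d(\gamma_k(t+h),\gamma_k(t))\le2^{k+1}|h| .
\end{equation}
For $k=0$ this holds whenever $|h|\le\pi$. If $|h|\ge128/N_k$, then (c) follows from (\ref{vert}), (\ref{tail}) and the
triangle inequality for $\sqrt d$. If $1/(12N_k)\le|h|\le128/N_k$, it follows from (b) with $R=128$, because
$|\theta|/2\le|1-e^{i\theta}-i\theta|\le2|\theta|$. The curves are simple by these estimates, together with (\ref{vert})
for $k=m$ when $m$ is finite.

To prove (d), let $j$ be the index for which $h$ is in the range of (c). If $j<k$, the distance is at least
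$c\delta_j\ge c\ell\delta_k/2>R\delta_k$, with $c$ absolute, so this case does not occur. If $j=k$ the bound follows from
(c), and if $j>k$ it is trivial.
\end{proof}

In particular $\widehat\gamma$ is an analytic disc. If $N_k=\ell^{k+1}$, part (c) says that
$d(\gamma(t+h),\gamma(t))\approx|h|^{1-\log2/\log\ell}$, and therefore
\begin{equation}\label{dimK}
\Upsilon(\gamma(\R))=(1-\log2/\log\ell)^{-1}.
\end{equation}

\section{Proof of theorem \ref{qs}}

By (Q2) and (Q3), there is a set of positive measure on which (\ref{pansu}) holds and both the complex linear part $L_x'$
and the conjugate linear part $L_x''$ of $L_x$ are nonzero. For such $x$ and a unit vector $v\in x^\perp$, put
$\va=L_x'v$ and $\vb=L_x''v$. Then
$$
L_x(\lambda v)=\lambda\va+\bar\lambda\vb,\qquad |\va|^2-|\vb|^2=\Im\ip{L_x(iv)}{L_xv}=\kappa_x .
$$
So $(\va,\vb)$ is admissible for all $v$ outside two proper subspaces.

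We parametrize the pairs $(x,v)$ by unitary matrices $U$, with $x=Ue_1$ and $v=Ue_2$. By the theorems of Lusin and Egorov,
there is a compact set $\mathcal A$ of unitary matrices, of positive Haar measure, on which $(\va,\vb)$ is admissible,
$L_x$ and $\kappa_x$ are continuous, and (\ref{pansu}) holds uniformly along $\delta=2^{-j}$. The map $\Lambda_x$ commutes
with the dilations $(Z,W)\mapsto(tZ,t^2W)$. Hence (\ref{pansu}) holds uniformly for $x\in\mathcal Ae_1$ and
$\delta\to0$, even with $Q(x,R\delta)$ in place of $Q(x,\delta)$, for any fixed $R$.

Taking $\delta=d(\zeta,x)$, we find a constant $C_1\ge1$ such that
\begin{equation}\label{bilip}
C_1^{-1}d(\zeta,x)\le d(\Phi(\zeta),\Phi(x))\le C_1d(\zeta,x),\qquad x\in\mathcal Ae_1,\ \zeta\in S .
\end{equation}
For $\zeta$ close to $x$ this follows from (\ref{pansu}), since $L_x$, $\kappa_x$ and their inverses are bounded. For the
other $\zeta$ it holds because $\Phi$ is a homeomorphism.

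Let $\mathcal P$ be the compact set of admissible pairs $(\lambda\va,\bar\lambda\vb)$, with $|\lambda|=1$ and
$U\in\mathcal A$. Let $R$ and $\eps_0$ be the numbers that proposition \ref{dist} associates with $\mathcal P$. So far
nothing depends on $\ell$.

Take the curve $\gamma$ of section \ref{disc} with $N_k=\ell^{k+1}$, where $\ell\ge\ell_0C_1R$ is an integer to be fixed
below. Then $\delta_k=\delta_0(2/\ell)^k$. Let $V(t)$ be the unitary matrix with columns
$\gamma(t),J\gamma(t),e_3,\dots,e_n$. By Fubini's theorem and the invariance of Haar measure, there is a unitary matrix $U_0$
such that the compact set
$$
T=\{e^{it}:U_0V(t)\in\mathcal A\}
$$
has positive length. Our disc is $U_0\widehat\gamma$. Put $F=U_0\widehat\gamma(T)$ and $E=\Phi(F)$. By (\ref{bilip}) and
(\ref{dimK}), part (a) of the theorem holds if $\ell$ is large.

We check the hypothesis of proposition \ref{dist}. Let $y=\Phi(x)$, with $x=U_0\gamma(t)$ and $e^{it}\in T$. Let
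$v=U_0J\gamma(t)$, and let $(\va,\vb)$ be the pair associated with $(x,v)$. Suppose that $y'=\Phi(x')\in E$ satisfies
$d(y',y)\le R\delta_k$. By (\ref{bilip}) and lemma \ref{curve}(d), $x'=U_0\gamma(t+\theta/N_k)$ with $|\theta|\le CC_1R$. This
bound does not depend on $\ell$. By lemma \ref{curve}(b), with $\lambda=e^{iN_kt}$,
$$
D_{x,\delta_k}(x')=\bigl(\lambda(e^{i\theta}-1)v,\ 1-e^{i\theta}-i\theta\bigr)+O(\ell^{-1/2}).
$$
The map $\Lambda_x$ takes the main term to the point of $H_{\lambda\va,\bar\lambda\vb}$ with parameter $\theta$. By
(\ref{pansu}), the distance from $D_{y,\delta_k}(y')$ to this helix is $O(\ell^{-1/2})+o(1)$ as $k\to\infty$, uniformly in $y$
and $y'$. We fix $\ell$, and then $k_0$, so that this is less than $\eps_0$ for $k\ge k_0$. Proposition \ref{dist}, applied to
the scales $\delta_k$ with $k\ge k_0$, gives part (b). \qed

\begin{proof}[Proof of corollary \ref{ballalg}]
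M\"obius maps clearly preserve the interpolation sets. For quasisymmetric maps the converse is theorem \ref{qs}. If a $C^1$
diffeomorphism is not a contact map, it takes some short smooth complex-tangential arc to a transverse $C^1$ arc. The first is an
interpolation set and the second is not \cite[\S\S10.5, 11.2]{Rudin}. So a $C^1$ diffeomorphism preserving the interpolation sets
is a contact map, and hence quasisymmetric.
\end{proof}

\section{Proof of theorem \ref{main}}

M\"obius maps are bi-Lipschitz for $d$, and they act boundedly on $\Hp$ (after conjugating the function in the antiholomorphic
case). So they preserve the interpolation sets. For the converse, the main point is to show that $\Phi$ is quasisymmetric.

We begin with a way of producing sets of upper dimension $0$. Say that a family of subsets of $S$ is \emph{graded around}
$a\in\Bb$ if, for any two points in different members, one is at least $100$ times closer to $a$ than the other. Then
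\begin{equation}\label{graded}
\text{a $\delta$-separated subset of $Q(x,R\delta)$ meets at most $C(1+\log R)$ members.}
\end{equation}
Indeed, let $\xi_1,\dots,\xi_k$ be points of the subset in different members, ordered so that $r_i=d(\xi_i,a)$ decreases. The
triangle inequality gives $r_1\le2d(\xi_1,\xi_2)\le8R\delta$ and $\delta\le d(\xi_{k-1},\xi_k)\le2r_{k-1}$. Hence
$100^{k-2}\le16R$.

Let $\Phi$ be a bijection that maps the interpolation sets for $\Hp$ onto themselves. By theorem \ref{known}, every compact set
with $\Upsilon=0$ is an interpolation set. It follows that $\Phi$ is continuous. Otherwise there would be points $x_j\to x$ with
$\Phi(x_j)\to y\ne\Phi(x)$. Passing to a subsequence, we may assume that $\Phi(x_j)\ne y$ and that the points are graded around
$x$. By (\ref{graded}), the set $\{x,x_1,x_2,\dots\}$ has upper dimension $0$, but its image is not closed.

So $\Phi$ is a homeomorphism. By lemma \ref{nec}, it has the following property, which is all that we use in the next two results:
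\begin{equation}\label{star}
\text{if $X$ is compact and $\Upsilon(X)=0$, then $\Phi(X)$ and $\Phi^{-1}(X)$ satisfy (N).}
\end{equation}

A \emph{renormalization} of $\Phi$ is a sequence $\Phi_j=\ph_{w_j}\circ\Phi\circ\ph_{z_j}$, with $z_j,w_j\in B$. The inverses
$\Phi_j^{-1}$ form a renormalization of $\Phi^{-1}$.

\begin{lemma}\label{dich}
Let $\Phi$ be a homeomorphism satisfying (\ref{star}), let $\Phi_j$ be a renormalization, and let $y\in S$. There are a subsequence
and a compact totally null set $\Sigma$ such that one of the following holds:
\begin{enumerate}
\item[\bf(a)] $\Phi_j\to y$ uniformly on compact subsets of $S\setminus\Sigma$;
\item[\bf(b)] on each compact subset of $S\setminus\Sigma$, $d(\Phi_j(\cdot),y)$ has a positive lower bound independent of large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_j\in\Bb$ be arbitrary, and put $v_j(x)=d(\Phi(\ph_{z_j}(x)),a_j)$. We claim that there are a subsequence and a compact
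totally null set $\Sigma$ such that
\begin{equation}\label{harnack}
\limsup_j\ \frac{\max_Yv_j}{\min_Yv_j}<\infty\qquad\text{for every compact }Y\subset S\setminus\Sigma .
\end{equation}
This implies the lemma. Indeed, by (\ref{auto}), $d(\Phi_j(\cdot),y)$ is a constant multiple of the quotient of the two functions
$v_j$ corresponding to $a_j=\ph_{w_j}(y)$ and $a_j=w_j$. So it satisfies (\ref{harnack}) outside the union of two totally null sets.
It remains to pass to a subsequence that converges at one point outside this union.

To prove the claim we may assume that $z_j\to z$ and that $a_j$ converges. If $z\in B$, then $v_j$ converges uniformly to a function
with at most one zero, and the claim is clear. So let $z\in S$.

Take a countable base of connected open subsets $V$ of $S$. By a diagonal argument we may assume that, for each $V$, the ratio
$\sup_Vv_j/\inf_Vv_j$ is either bounded for large $j$ or tends to $\infty$. Let $\Sigma$ be the complement of the union of the sets
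$V$ of the first kind. Once we know that $\Sigma$ is totally null, $S\setminus\Sigma$ is connected by (\ref{stout}), and
(\ref{harnack}) follows by chaining.

We may assume that $\Sigma\not\subset\{z\}$. Put $\xi=\Phi(z)$. For each large $m$, cover $\Sigma\setminus Q(z,1/m)$ by finitely many
sets $V_i$ of the base that meet $\Sigma$, have diameter less than $1/m$, and do not contain $z$ in their closure. As $j\to\infty$, each
$\log v_j(V_i)$ is an interval whose length tends to $\infty$, and $\Phi(\ph_{z_j}(V_i))$ shrinks to $\xi$. So for $j=j(m)$ large we can
choose, one after another, points $x_i\in V_i$ such that the points $\Phi(\ph_{z_j}(x_i))$ are different from $\xi$ and graded around
$a_j$. Call the set of these points $X_m$. By taking $j(m)$ large we can also arrange that
$$
X_m\subset Q\bigl(\xi,\ d(\xi,X_{m-1})/100\bigr).
$$

The set $X=\{\xi\}\cup\bigcup_mX_m$ is compact, and the family formed by $\{\xi\}$ and the $X_m$ is graded around $\xi$. Applying
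(\ref{graded}) twice, we see that a $\delta$-separated subset of $X\cap Q(x,R\delta)$ has at most $C(1+\log R)^2$ points. Thus
$\Upsilon(X)=0$, and $E=\Phi^{-1}(X)$ satisfies (N). Every point of $\Sigma\setminus\{z\}$ is a limit of points of $\ph_{z_{j(m)}}(E)$.
By lemma \ref{limit}, $\Sigma$ is totally null.
\end{proof}

\begin{proposition}\label{isqs}
A homeomorphism of $S$ that satisfies (\ref{star}) is quasisymmetric.
\end{proposition}

\begin{proof}
Say that a renormalization \emph{collapses} if some subsequence converges in $\sigma$-measure to a constant. Totally null sets have zero
$\sigma$-measure, so alternative (a) of lemma \ref{dich} implies collapse. Suppose that $\Phi_j$ does not collapse and that its graphs
converge in the Hausdorff metric to $\Gamma\subset S\times S$. Then alternative (b) holds for every $y$, and therefore
\begin{equation}\label{fibres}
\Gamma^y=\{x:(x,y)\in\Gamma\}\ \text{ is totally null for every }y\in S .
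\end{equation}

\smallskip\noindent\emph{Step 1: if $\Phi_j$ does not collapse, neither does $\Phi_j^{-1}$.}
Suppose that $\Phi_j^{-1}$ collapses to $x_0$. We apply lemma \ref{dich} to $\Phi^{-1}$ and pass to a subsequence. We may then assume
that $\Phi_j^{-1}\to x_0$ locally uniformly outside a compact totally null set $\Sigma$, and that the graphs of $\Phi_j$ converge to
$\Gamma$. Let $Y\subset S$ be a closed spherical cap that does not contain $x_0$, and let $\Gamma_Y=\Gamma\cap(Y\times S)$.

The projection on the second factor maps $\Gamma_Y$ into $\Sigma$, and its fibres are contained in the sets $\Gamma^y$. By (\ref{stout})
and (\ref{fibres}), both the image and the fibres have dimension at most $n-1$. Hurewicz's theorem on maps that lower dimension
\cite[chapter VI]{HW} gives
$$
\dim\Gamma_Y\le2n-2 .
$$
Identify $Y$ with the closed unit ball of $\R^{2n-1}$. A map from a compact metric space of dimension less than $2n-1$ into $\R^{2n-1}$
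can be uniformly approximated by maps that omit $0$ \cite[chapter VI]{HW}. So there is a continuous map
$g:\Gamma_Y\to\R^{2n-1}\setminus\{0\}$ with $|g(x,y)-x|<1/2$. It extends, with the same properties, to a neighbourhood of $\Gamma_Y$ in
$Y\times S$. For large $j$ this neighbourhood contains the graph of $\Phi_j|_Y$. Then $x\mapsto g(x,\Phi_j(x))$ is a continuous map of $Y$
that omits $0$ and is within $1/2$ of the identity. This contradicts Brouwer's theorem.

\smallskip\noindent\emph{Step 2: if neither $\ph_{w_j}\Phi\ph_{z_j}$ nor $\ph_{w_j'}\Phi\ph_{z_j}$ collapses, then the Bergman distance from
$w_j$ to $w_j'$ is bounded.}
Otherwise a subsequence of the automorphisms $\ph_{w_j'}\ph_{w_j}$ converges to a constant, locally uniformly outside one point $y\in S$. We
may assume that the graphs of $\Phi_j=\ph_{w_j}\Phi\ph_{z_j}$ converge to $\Gamma$. For $x\notin\Gamma^y$ the points $\Phi_j(x)$ stay away from
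$y$. By (\ref{fibres}), $\ph_{w_j'}\Phi\ph_{z_j}=\ph_{w_j'}\ph_{w_j}\Phi_j$ then converges to a constant almost everywhere, a contradiction.

\smallskip\noindent\emph{Step 3: construction of a quasi-isometry.}
For $z\in B$, the measure $\nu_z=(\Phi\circ\ph_z)_*\sigma$ has no atoms. So the map $w\mapsto\int\ph_w\,d\nu_z$ extends continuously to $\Bb$ and
is the identity on $S$. It therefore vanishes at some point $G(z)\in B$. This means that $\ph_{G(z)}\Phi\ph_z$ has mean value $0$, so no sequence
of such maps collapses. Define $G'$ in the same way from $\Phi^{-1}$.

If $z_j$ and $z_j'$ are at Bergman distance at most $1$, the automorphisms $\ph_{z_j'}\ph_{z_j}$ and their inverses have uniformly bounded
Jacobians on $S$. Hence $\ph_{G(z_j')}\Phi\ph_{z_j}$ does not collapse. By step 2, $G(z_j)$ and $G(z_j')$ stay at bounded distance. So $G$ maps
pairs at distance at most $1$ to pairs at uniformly bounded distance. Since the Bergman metric is geodesic, $G$ is Lipschitz up to an additive
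constant. The same is true of $G'$.

For any sequence $z_j$, step 1 shows that $\ph_{z_j}\Phi^{-1}\ph_{G(z_j)}$ does not collapse. Neither does
$\ph_{G'(G(z_j))}\Phi^{-1}\ph_{G(z_j)}$. By step 2 for $\Phi^{-1}$, the map $G'\circ G$ is at bounded distance from the identity. By symmetry, so
is $G\circ G'$. Thus $G$ is a quasi-isometry.

Finally, let $z_j\to x\in S$. Then $\nu_{z_j}$ tends to the unit mass at $\Phi(x)$. If a subsequence of $G(z_j)$ converged to a point of $\Bb$
other than $\Phi(x)$, the integrals $\int\ph_{G(z_j)}\,d\nu_{z_j}$ would converge to a point of $S$ along it. But they vanish. So
$G(z_j)\to\Phi(x)$, and $\Phi$ is quasisymmetric by (Q1).
\end{proof}

We can now finish the proof of theorem \ref{main}. By proposition \ref{isqs}, $\Phi$ is quasisymmetric. If it were not a M\"obius map, theorem
\ref{qs} would give a compact set $F$, not totally null, such that $\Phi(F)$ has a holomorphic distance function and $\Upsilon(\Phi(F))<2\le n$.
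By theorem \ref{known}(b), $\Phi(F)$ would be an interpolation set for $\Hp$, and hence so would $F$. This contradicts lemmas \ref{nec} and
\ref{limit}. \qed

\section{Radial limits}

\subsection{Proof of theorem \ref{nolimit}}
A bounded holomorphic function of $(z_1,z_2)$ on the ball of $\C^2$ is also one on $B$, so we may assume $n=2$. We use the curves of section
\ref{disc}, with $\ell=\ell_0$ and with the $N_k$ increasing very fast.

\begin{lemma}\label{block}
Fix $N_0,\dots,N_{k-1}$, and let $N=N_k$ vary. There are functions $g_N\in A(B)$ such that, as $N\to\infty$,
\begin{enumerate}
\item[\bf(a)] $\limsup\|g_N\|_\infty\le4$;
\item[\bf(b)] $g_N\to0$ uniformly on compact subsets of $\Bb\setminus\gamma_k(\R)$;
\item[\bf(c)] $\max_t|g_N(\gamma_{k+1}(t))|\to0$;
\item[\bf(d)] $\liminf\,\min_t|g_N((1-\delta_k)\gamma_{k+1}(t))|>1/50$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof the constants in the $O$-terms may depend on $\gamma_k$, but not on $N$. Write $m=2^k$ and $s=s_k=\sqrt{m/N}$. Let $\phi$, $v$ and
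$\tau$ be the Laurent polynomials whose values at $e^{it}$ are $\gamma_k(t)$, $J\gamma_k(t)$ and $\tau_k(t)$. On $\T$ we have
$m/2\le\tau\le3m/2$.

Consider the map $(\lambda,\xi)\mapsto z=\phi(\lambda)+\xi v(\lambda)$. For $\lambda=e^{it+\mu}$, with $\mu$ and $\xi$ small,
\begin{equation}\label{coord}
z=(1+\tau_k\mu)\gamma_k+(\xi-i\omega_k\mu)J\gamma_k+O(|\mu|^2+|\mu\xi|),
\end{equation}
where the functions are evaluated at $t$. Since $\tau_k\ne0$ and $\gamma_k$ is simple, $(\lambda,\xi)$ are holomorphic coordinates in a
neighbourhood $O$ of the curve. (The coordinate $\lambda$ is a local form of Lempert's projection \cite{Lem}.) Taking $\mu=\log|\lambda|$ real in
(\ref{coord}), we get
$$
|z|^2=1+2\tau_k\mu+|\xi|^2+O(\mu^2+|\mu\xi|).
$$
We shrink $O$ so that the error is at most $m|\mu|/2$ and $|e^{m/(2\tau(\lambda))}|\le3$. Then on $O\cap\Bb$ we have $\mu\le0$ and
$|\xi|^2\le4m|\mu|$. In other words
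$$
|\lambda|^N\le e^{-|\xi/s|^2/4},
$$
and $|\lambda|<1$ except on the curve. Define
$$
G_N=\lambda^N\Bigl(\frac\xi s-\lambda^Ne^{m/(2\tau(\lambda))}\Bigr).
$$
On $O\cap\Bb$ we have $|G_N|\le4$, and $G_N\to0$ uniformly on compact sets that miss the curve. Let $0\le\psi\le1$ be smooth, compactly
supported in $O$, and equal to $1$ near the curve. Then $\bar\partial(\psi G_N)=G_N\bar\partial\psi\to0$ uniformly on $\Bb$. By the uniform
estimate for $\bar\partial$ in the ball \cite[chapter 16]{Rudin}, there are $g_N\in A(B)$ with $\|g_N-\psi G_N\|_\infty\to0$. This gives (a) and
(b).

Let now $z=(1-bs^2)\gamma_{k+1}(t)$, with $b=0$ or $b=1$. By (\ref{rec}),
$$
z=\bigl(1-(b+\tfrac12)s^2\bigr)\gamma_k+se^{iNt}J\gamma_k+O(s^3).
$$
Its coordinates $\lambda=e^{it+\mu}$ and $\xi$ satisfy $\mu,\xi=O(s)$. Comparing with (\ref{coord}), we find
$$
\mu=-(b+\tfrac12)s^2/\tau_k+O(s^3),\qquad \xi=se^{iNt}+O(s^2).
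$$
Since $Ns^2=m$,
$$
G_N(z)=e^{2iNt}\,e^{-(b+1/2)m/\tau_k}\bigl(1-e^{-bm/\tau_k}\bigr)+O(s).
$$
For $b=0$ this gives (c). For $b=1$ the main term has modulus at least $e^{-3}(1-e^{-2/3})>1/50$, which gives (d).
\end{proof}

Let $\eps_k=2^{-k}/1000$. We choose inductively the integers $N_k$, functions $g_k\in A(B)$, and neighbourhoods $V_k$ of $\gamma_k(\R)$ that are
open in $\Bb$. We start with $V_0=\Bb$.

Given $V_k$, take a compact neighbourhood $V_k'\subset V_k$ of $\gamma_k(\R)$ and $r_k'\in(1-2^{-k},1)$ such that $r_k'V_k'\subset V_k$. Put
$r_k=1-\delta_k$. By lemma \ref{block}, we can take $N_k\ge\ell_0N_{k-1}$ so large that $\gamma_{k+1}(\R)$ lies in the interior of $V_k'$ and
$$
\|g_k\|_\infty\le5,\qquad |g_k|<\eps_k\quad\text{on }(\Bb\setminus V_k)\cup r_k'\Bb,
$$
and also
\begin{equation}\label{two}
|g_k(z)|<\eps_k,\qquad |g_k(r_kz)|>1/50
\end{equation}
for $z\in\gamma_{k+1}(\R)$. Then we take $V_{k+1}\subset V_k'\cap\{|z|>r_k'\}$ so small that (\ref{two}) holds on its closure. The limit curve
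$K=\gamma(\R)$ lies in the closure of every $V_{k+1}$.

We have $|g_k|<\eps_k$ outside $V_k\setminus V_{k+1}$, and these sets are disjoint. So $\sum g_k$ converges locally uniformly in $B$ to a bounded
function $g$. Let $x\in K$. By (\ref{two}), $r_kx\in V_k\setminus V_{k+1}$ and $|g(r_kx)|\ge1/50-1/500$. Also $r_k'x\in V_k\setminus V_{k+1}$ and
$|g_k(r_k'x)|<\eps_k$, so $|g(r_k'x)|\le1/500$. The function $f=100g$ has the required properties.

By lemma \ref{curve}(b), $K$ is covered by $7N_k$ sets of diameter at most $C\delta_k$, with $C$ absolute. We have
$N_k\rho(C\delta_k)=2^k\rho(C\delta_k)/\delta_k$. Since $\rho(t)=o(t)$, this is less than $2^{-k}$ if we take $N_k$ large enough at each step. Then
$\mathcal H^\rho(K)=0$. \qed

\subsection{Proof of theorem \ref{fatou}}
Let $\nu$ be a representing measure and let $x\in S$. We use unitary coordinates $\zeta=(\zeta_1,\zeta')$ in which $x=e_1$. Put
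$$
P_r(\zeta)=\frac{1-r^2}{|1-r\zeta_1|^2},\qquad \Theta_r(x)=\int P_r\,d\nu .
$$
Integrating $\Re\frac{1+r\zeta_1}{1-r\zeta_1}$ with respect to $\nu$ gives
$$
\Theta_r(x)+\int\frac{r^2|\zeta'|^2}{|1-r\zeta_1|^2}\,d\nu=1 .
$$
The integrand increases with $r$. So $\Theta_r(x)$ decreases to a limit $\Theta(x)$, and $|\zeta'|^2/|1-\zeta_1|^2$ is $\nu$-integrable. By dominated
convergence,
$$
\eta(r):=\int\frac{|\zeta'|^2}{|1-r\zeta_1|}\,P_r\,d\nu\longrightarrow0\qquad(r\to1).
$$
Moreover,
\begin{equation}\label{growth}
\nu(Q(x,1-r))\le4(1-r)\,\Theta_r(x)\le4(1-r).
\end{equation}
Thus $\nu(Q(x,t))=o(t)$ wherever $\Theta(x)=0$. By the definition of Hausdorff measure, $\nu$ gives no mass to the part of $\{\Theta=0\}$ lying in a set
of finite $\mathcal H^1$ measure. So $\Theta>0$ at $\nu$-almost every point of $E$. It remains to show that $f$ has a radial limit at $\nu$-almost every
point where $\Theta>0$.

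Let $g\in A(B)$. The solution of Gleason's problem at the origin \cite[\S6.6]{Rudin}, applied to $g\circ\ph_{rx}$, gives $g_j\in A(B)$ with
$\|g_j\|_\infty\le C\|g\|_\infty$ and
$$
g(\zeta)-g(rx)=\frac{\zeta_1-r}{1-r\zeta_1}\,g_1+\frac{\sqrt{1-r^2}}{1-r\zeta_1}\sum_{j\ge2}\zeta_jg_j .
$$
We integrate against $P_r\,d\nu$. By the Cauchy-Schwarz inequality, the last sum contributes at most $C\sqrt{\eta(r)}\,\|g\|_\infty$. For the first term we
use that $\zeta_1-r=\zeta_1(1-r\bar\zeta_1)-r|\zeta'|^2$ on $S$. Its integral is
$$
\int\frac{(1-r^2)\,\zeta_1g_1}{(1-r\zeta_1)^2}\,d\nu-r\int\frac{|\zeta'|^2g_1}{1-r\zeta_1}\,P_r\,d\nu .
$$
The first integral vanishes because $\nu$ is a representing measure, and the second is at most $C\eta(r)\|g\|_\infty$. Hence
$$
\Bigl|\int gP_r\,d\nu-g(rx)\,\Theta_r(x)\Bigr|\le C\bigl(\eta(r)+\sqrt{\eta(r)}\bigr)\|g\|_\infty .
$$
Let $f^*\in L^\infty(\nu)$ be the weak-$*$ limit of a sequence of dilates $f(t_j\zeta)$, with $t_j\to1$. Applying the last estimate to these dilates, we get
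for every $x\in S$
\begin{equation}\label{mean}
\int f^*P_r\,d\nu-f(rx)\,\Theta_r(x)\longrightarrow0\qquad(r\to1).
\end{equation}

By (\ref{growth}) and Vitali's covering lemma, the maximal operator $g\mapsto\sup_t t^{-1}\int_{Q(x,t)}|g|\,d\nu$ is of weak type $(1,1)$ with respect to
$\nu$. Approximating $f^*$ in $L^1(\nu)$ by continuous functions, we obtain for $\nu$-almost every $x$
$$
\int_{Q(x,t)}|f^*-f^*(x)|\,d\nu=o(t).
$$
Since $P_r(\zeta)\le C(1-r)/(1-r+d(\zeta,x))^2$, a sum over dyadic shells gives $\int|f^*-f^*(x)|P_r\,d\nu\to0$ at these points. With (\ref{mean}), this shows
that $f(rx)\Theta_r(x)\to f^*(x)\Theta(x)$. Wherever $\Theta(x)>0$, we conclude that $f(rx)\to f^*(x)$. \qed

\begin{thebibliography}{MMM,MM}

\bibitem[ATW,71]{ATW} H. Alexander, B. A. Taylor and D. L. Williams, {\em The interpolating sets for $A^\infty$},
J. Math. Anal. Appl. {\bf 36} (1971), 556--566.

\bibitem[BCG,95]{BCG} G. Besson, G. Courtois and S. Gallot, {\em Entropies et rigidit\'es des espaces localement
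sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. {\bf 5} (1995), 731--799.

\bibitem[B-S,00]{BS} M. Bonk and O. Schramm, {\em Embeddings of Gromov hyperbolic spaces}, Geom. Funct. Anal.
{\bf 10} (2000), 266--306.

\bibitem[Bru,81]{Bru} J. Bruna, {\em Boundary interpolation sets for holomorphic functions smooth to the boundary
and BMO}, Trans. Amer. Math. Soc. {\bf 264} (1981), 393--409.

\bibitem[B-O,86]{BO} J. Bruna and J. M. Ortega, {\em Interpolation by holomorphic functions smooth to the boundary
in the unit ball of $\C^n$}, Math. Ann. {\bf 274} (1986), 527--575.

\bibitem[Cap,97]{Cap} L. Capogna, {\em Regularity of quasi-linear equations in the Heisenberg group}, Comm. Pure
Appl. Math. {\bf 50} (1997), 867--889.

\bibitem[C-Co,06]{CaCo} L. Capogna and M. Cowling, {\em Conformality and $Q$-harmonicity in Carnot groups}, Duke
Math. J. {\bf 135} (2006), 455--479.

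\bibitem[C-H,24]{CH} N. Chalmoukis and M. Hartz, {\em Potential theory and boundary behavior in the Drury-Arveson
space}, arXiv:2410.07773.

\bibitem[C-C,88]{CC} J. Chaumat and A.-M. Chollet, {\em Classes de Gevrey non isotropes et application \`a
l'interpolation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 15} (1988), 615--676.

\bibitem[D-\O,72]{DO} A. M. Davie and B. \O ksendal, {\em Peak interpolation sets for some algebras of analytic
functions}, Pacific J. Math. {\bf 41} (1972), 81--87.

\bibitem[D-E,86]{DE} A. Douady and C. J. Earle, {\em Conformally natural extension of homeomorphisms of the circle},
Acta Math. {\bf 157} (1986), 23--48.

\bibitem[Dyn,80]{Dyn80} E. M. Dyn'kin, {\em Free interpolation sets for H\"older classes}, Math. USSR Sbornik
{\bf 37} (1980), 97--117.

\bibitem[Dyn,84]{Dyn84} E. M. Dyn'kin, {\em Free interpolation by functions with derivatives in $H^1$}, J. Soviet
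Math. {\bf 27} (1984), 2475--2481.

\bibitem[Gud,98]{Gud} J. Gudayol, {\em Interpolation sets for Hardy-Sobolev spaces on the boundary of the unit ball
of $\C^n$}, arXiv:math/9804112.

\bibitem[H-W,41]{HW} W. Hurewicz and H. Wallman, {\em Dimension theory}, Princeton University Press, 1941.

\bibitem[K-R,85]{KR} A. Kor\'anyi and H. M. Reimann, {\em Quasiconformal mappings on the Heisenberg group}, Invent.
Math. {\bf 80} (1985), 309--338.

\bibitem[Lem,81]{Lem} L. Lempert, {\em La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule},
Bull. Soc. Math. France {\bf 109} (1981), 427--474.

\bibitem[L\o w,85]{Low} E. L\o w, {\em Embeddings and proper holomorphic maps of strictly pseudoconvex domains into
polydiscs and balls}, Math. Z. {\bf 190} (1985), 401--410.

\bibitem[Mos,73]{Mostow} G. D. Mostow, {\em Strong rigidity of locally symmetric spaces}, Ann. of Math. Studies 78,
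Princeton University Press, 1973.

\bibitem[Nag,76]{Nagel} A. Nagel, {\em Smooth zero sets and interpolation sets for some algebras of holomorphic
functions on strictly pseudoconvex domains}, Duke Math. J. {\bf 43} (1976), 323--348.

\bibitem[N-R,78]{NR} A. Nagel and W. Rudin, {\em Local boundary behavior of bounded holomorphic functions}, Canad. J.
Math. {\bf 30} (1978), 583--592.

\bibitem[Noe,19]{Noell} A. Noell, {\em Peak sets and boundary interpolation sets for the unit disc: a survey},
arXiv:1905.07441.

\bibitem[Pan,89]{Pansu} P. Pansu, {\em M\'etriques de Carnot-Carath\'eodory et quasiisom\'etries des espaces
sym\'etriques de rang un}, Ann. of Math. {\bf 129} (1989), 1--60.

\bibitem[Rud,59]{Rud59} W. Rudin, {\em Some theorems on Fourier coefficients}, Proc. Amer. Math. Soc. {\bf 10}
(1959), 855--859.

\bibitem[Rud,80]{Rudin} W. Rudin, {\em Function theory in the unit ball of $\C^n$}, Springer, New York, 1980.

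\bibitem[Sto,82]{Stout} E. L. Stout, {\em The dimension of peak-interpolation sets}, Proc. Amer. Math. Soc. {\bf 86}
(1982), 413--416.

\bibitem[Wer,53]{Wermer} J. Wermer, {\em On algebras of continuous functions}, Proc. Amer. Math. Soc. {\bf 4} (1953),
866--869.

\end{thebibliography}
\end{document}
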